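\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}

\begin{document}
\title{On the extremality of Hofer's metric among all bi-invariant metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\rho$ be Hofer's metric on the group of Hamiltonian diffeomorphisms of a closed connected symplectic $2n$-manifold, and let $d$ be any bi-invariant pseudo-metric on this group, Finsler or not. We show that the supremum of $d/\rho$ over the whole group is at most twice its lower limit at the identity. The limit is taken in the $C^{2n-1}$-topology, or in the $C^1$-topology if $d$ is continuous. The constant and both exponents are optimal. In particular, $d$ either vanishes identically or dominates $\rho$ near the identity, and every non-zero continuous $d$ obeys an energy--capacity inequality for Riemannian balls. The proofs use Lagrangian barriers and an automatic continuity theorem: $d$ is continuous unless it dominates the volume of the support.
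\end{abstract}

\section{Introduction and Results}

Throughout, $(M,\omega)$ is a closed and connected symplectic manifold, $\dim M=2n$, and $\Ham$ is its group of Hamiltonian diffeomorphisms. We write $\A$ for the space of smooth functions of zero mean, $\phi_H^t$ for the flow of a Hamiltonian $H$, and $\osc F=\max F-\min F$. A $\Ham$-invariant norm $\|\cdot\|$ on $\A$ generates a bi-invariant \emph{Finsler} pseudo-metric on $\Ham$, in which the distance from $\Id$ to $\phi$ is
$$\inf\Bigl\{\int_0^1\|H_t\|\,dt\ ;\ \phi_H^1=\phi\Bigr\}.$$
The norm $\osc$ generates Hofer's metric $\rho$, which is non-degenerate by \cite{H,LM}.

Finsler pseudo-metrics are well understood. Eliashberg and Polterovich \cite{EP} found that the $L_p$ norms with $p<\infty$ generate the zero pseudo-metric. Ostrover and Wagner \cite{OW} proved the same for every invariant norm which is dominated by $\|\cdot\|_\infty$ and not equivalent to it. Buhovsky and Ostrover \cite{BO} showed that domination follows from $C^\infty$-continuity of the norm (see also Lempert \cite{Le}), and Buhovsky and Stoki\'c \cite{BS1} showed that it always holds. Thus a bi-invariant Finsler pseudo-metric is zero or equivalent to $\rho$. Open manifolds are treated in \cite{BS2}.

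These theorems are about norms on a linear space, and many bi-invariant metrics do not come from such a norm. Examples are the spectral metric \cite{V,Sch}, the metric $\sqrt\rho$, and the metric $m(\phi\psi^{-1})$, where
$$m(\phi)=\Vol\{z\in M\ ;\ \phi(z)\neq z\}$$
(cf.\ \cite{BIP}). For a general bi-invariant metric $d$, it is shown in \cite{EP} that the displacement energy
$$e_d(B)=\inf\{d(\Id,\theta)\ ;\ \theta(B)\cap B=\emptyset\}$$
of a non-empty open set is positive, but no rate is obtained.

\medskip
\noindent{\bf Question:} How small can a non-zero bi-invariant pseudo-metric be in comparison with Hofer's?
\medskip

We call $d$ \emph{continuous} if it is continuous in the $C^\infty$-topology. Our answer is

\begin{theorem}\label{main}
Every bi-invariant pseudo-metric $d$ on $\Ham$ satisfies
\begin{equation}\label{eq-main}
\sup_{\phi\neq\Id}\frac{d(\Id,\phi)}{\rho(\Id,\phi)}\ \le\ 2\,\liminf_{\phi\to\Id}\frac{d(\Id,\phi)}{\rho(\Id,\phi)},
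\end{equation}
where $\phi\neq \Id$ tends to $\Id$ in the $C^{2n-1}$-topology. If $d$ is continuous, the same holds for the $C^1$-topology.
\end{theorem}

\begin{corollary}\label{cor}
Let $d$ be a bi-invariant pseudo-metric on $\Ham$ which is not identically zero, and fix a Riemannian metric on $M$. There is $c>0$ such that:
\begin{enumerate}
\item[(i)] $d(\Id,\phi)\ge c\,\rho(\Id,\phi)$ on a $C^{2n-1}$-neighborhood of $\Id$, and on a $C^1$-neighborhood if $d$ is continuous;
\item[(ii)] every Riemannian ball $B$ of radius $r\le1$ has $e_d(B)\ge cr^{2n}$, and $e_d(B)\ge cr^2$ if $d$ is continuous.
\end{enumerate}
\end{corollary}

Part (i) contains the theorem of Ostrover and Wagner. Indeed, suppose that $d\not\equiv0$ is generated by $\|\cdot\|$. For $F\in\A$ and small $t>0$ we have $\rho(\Id,\phi_F^t)=t\osc F$ by \cite{Mc}, so $t\|F\|\ge d(\Id,\phi^t_F)\ge ct\osc F$. Inequality (\ref{eq-main}) also gives a bound from above: if $d/\rho$ stays bounded along a single sequence converging to $\Id$, then it is bounded on the entire group. On surfaces the two cases of each statement coincide.

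The constant $2$ and all the exponents above are optimal, as we show in Section~\ref{sec-sharp}. In particular, (i) does not extend to the whole group.

Discontinuous pseudo-metrics are handled by the following theorem. It is a non-linear counterpart of the automatic continuity of invariant norms proved in \cite{BS1}.

\begin{theorem}\label{dichotomy}
A bi-invariant pseudo-metric $d$ on $\Ham$ is discontinuous if and only if there is $c>0$ such that $d(\Id,\phi)\ge c\,m(\phi)$ for all $\phi$.
\end{theorem}

\noindent{\bf Structure of the paper:} Section 2 fixes notation and divides the argument into steps. Theorem~\ref{dichotomy} is proved in Section 3, and Theorem~\ref{main} and its corollary in Section 4. Four lemmas used along the way are proved in Section 5. Section 6 gives the examples and records what we leave open.

\section{Outline of the Proofs}

We work with the pseudo-norm $\nu(\phi)=d(\Id,\phi)$, and write $\rho(\phi)$ for $\rho(\Id,\phi)$. Put $[a,b]=aba^{-1}b^{-1}$. The quantity $\nu([a,b])=d(aba^{-1},b)$ is subadditive in $a$ and at most $2\nu(a)$. If $\theta(\supp a)\cap\supp b=\emptyset$, then $\theta a\theta^{-1}$ commutes with $b$ and lies within $2\nu(\theta)$ of $a$. This gives the estimate of \cite{EP},
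\begin{equation}\label{eq-EP}
\nu([a,b])\le4\nu(\theta).
\end{equation}

Let $|\cdot|$ be the maximum norm, $I_R=(-R,R)^n$ and $Q_R=I_R\times I_R$. Rescaling $\omega$ does not affect our statements, so we may assume that $M$ contains a Darboux chart $Q_{100}$. In its coordinates $(x,y)$, Hamilton's equations read $\dot x=-\partial_yH$, $\dot y=\partial_xH$. We fix $g_1,\dots,g_k\in\Ham$ such that the sets $g_\alpha^{-1}(Q_1)$ cover $M$.

Near the identity we measure diffeomorphisms by generating functions, as in \cite{BP,Mc}.

\begin{lemma}[Generating functions]\label{gen}
To every $\phi$ in a $C^1$-neighborhood of $\Id$ in $\Ham$ one can assign a function $S\in\A$, whose critical points are the fixed points of $\phi$, and an isotopy $\phi_t$ from $\Id$ to $\phi$ with Hamiltonian $H_t$. Writing $h=h(\phi)=\osc S$, we have:
\begin{enumerate}
\item[(i)] $\osc H_t=h$, and hence $\rho(\phi)\le h$.
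\item[(ii)] If $\phi\to\Id$ in $C^j$, $j\geq 1$, then $dS\to0$ in $C^j$. If $\phi\to\Id$ in $C^\infty$, then $H\to0$ in $C^\infty([0,1]\times M)$.
\item[(iii)] If $\phi\to\Id$ in $C^1$, then $\|dS\|_\infty=o(\sqrt h)$. Moreover, uniformly in $t$, $\phi_t\to\Id$ in $C^1$, $\phi_t$ moves points by $o(\sqrt h)$, and $\|H_t-S\|_\infty=o(h)$.
\item[(iv)] If $F\in\A\setminus\{0\}$ tends to $0$ in $C^2$, then $h(\phi_F^1)/\osc F\to1$.
\end{enumerate}
\end{lemma}

The main part of Theorem~\ref{main} is

\begin{proposition}\label{core}
Let $\nu$ be continuous, and suppose that $\ell=\liminf\nu(\phi)/h(\phi)$, taken as $\phi\to\Id$ in $C^1$, is finite. Then $\nu\le2\ell\rho$.
\end{proposition}

It is enough to estimate $\nu$ along a few autonomous flows. A \emph{test function} is a function $A(x,y)=\zeta(x)\eta(y)$ in $\A$ of the following kind. The factor $\zeta:\R^n\to[0,1]$ is a smooth non-increasing function of the Euclidean length of $x$, supported in the open unit ball. The factor $\eta:\R^n\to[-1,1]$ is smooth, odd and supported in $I_1$.

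\begin{lemma}[Test functions suffice]\label{test}
Let $\nu$ be continuous, and put $p(F)=\sup_{t>0}\nu(\phi_F^t)/t$ for $F\in\A$.
\begin{enumerate}
\item[(i)] If $p(A)<\infty$ for some $A\neq0$, then $\nu\le L\rho$ for some finite $L$.
\item[(ii)] If $p(A)\le L_0$ for all test functions $A$, then $\nu\le L_0\rho$.
\end{enumerate}
\end{lemma}

Proposition~\ref{core} follows from this lemma and two claims, both made under the hypotheses of the proposition.

\begin{claim}\label{rough}
Every test function satisfies $p(A)<\infty$.
\end{claim}

\begin{claim}\label{sharp}
If $\nu\le L\rho$ for some finite $L$, then every test function satisfies $p(A)\le2\ell$.
\end{claim}

In Claim~\ref{rough} we must build the flow of $A$ from about $1/h$ conjugates of $\phi^{\pm1}$. The function $S$ may oscillate on many scales, and errors of size $o(h)$ cannot be discarded, because $\nu$ is not yet known to be Lipschitz. We therefore record only how a diffeomorphism moves a fine family of parallel Lagrangian planes. Little is lost in this way, since isotopies preserving the planes almost commute with the flow of $A$ and with everything else supported nearby. On graphs over the planes, composition becomes exact addition of functions. Finally, a sum of about $1/h$ translates of a bump of height $h$ is monotone across a fixed cube, however much the bump oscillates, and a monotone function generates all others.

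\section{Proof of Theorem~\ref{dichotomy}}

For a non-zero $F\in\A$, the volume $m(\phi_F^t)$ does not tend to zero with $t$. Hence $\nu\ge cm$ rules out continuity. For the converse we assume that $\inf_{\phi\ne\Id}\nu(\phi)/m(\phi)=0$ and prove that $\nu$ is continuous.

A \emph{sparse family of scale $r$} is a family of cubes
$$\mathcal F=\{w+Q_r\ ;\ w\in(w_0+10r\Z^{2n})\cap Q_2\}.$$
Let $G(\mathcal F)$ be the product of the groups $\Ham_c(w+Q_r)$ of compactly supported Hamiltonian diffeomorphisms of its cubes.

\begin{claim}\label{micro}
There is $C=C(M)$ with the following property. For every $\phi\neq\Id$ there is $r_0>0$ such that $\nu([a,b])\le C\nu(\phi)/m(\phi)$ whenever $a,b\in G(\mathcal F)$ and $\mathcal F$ has scale $r<r_0$.
\end{claim}

\begin{proof}
Choose a compact set $K$ of volume at least $\frac45m(\phi)$ containing no fixed point of $\phi$. Cover almost all of $M$ by finitely many disjoint open cells, each of diameter less than $\min_K\mathrm{dist}(z,\phi(z))$. Color the cells black or white, independently and with equal probabilities. Let $U$ be the open set of black points $z$ for which $\phi(z)$ is white. Then $\phi(U)\cap U=\emptyset$, and the expected volume of $U$ is at least $\Vol(K)/4$. Fix a coloring which achieves this. After conjugating $\phi$ by some $g_\alpha$ and shrinking $U$, we have $U\subset Q_1$ and $\Vol(U)\ge m(\phi)/5k$.

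Every permutation of $\mathcal F$ is induced by an element of $\Ham$. Indeed, a cube can be translated to any vacant lattice site without touching the others: let its center travel along axis-parallel lines through the points of $w_0+(5r,\dots,5r)+10r\Z^{2n}$. Such a motion is generated by a cut-off linear Hamiltonian, and there are vacant sites outside $Q_2$.

For small $r$, the proportion of cubes of $\mathcal F$ which lie in $U$ is at least a fixed multiple of $\Vol(U)$. So $\mathcal F$ splits into at most $C'/\Vol(U)$ subfamilies, each of which can be moved into $U$. Accordingly $[a,b]$ is a product of at most that many commutators, and each has pseudo-norm at most $4\nu(\phi)$ by (\ref{eq-EP}).
\end{proof}

Let $\mathcal H$ be the Fr\'echet space of smooth functions $H_t(z)$, $t\in[0,1]$, which are supported in $\overline{Q_{1/2}}$ and have zero mean for each $t$. We need a weak form of the smooth perfectness theorem of Edtmair \cite{Ed}. A short proof of this form is included in Section 5.

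\begin{lemma}[Boundedly many commutators]\label{perfect}
There are an integer $N_0$ and a neighborhood $\mathcal N$ of $0$ in $\mathcal H$ such that for $H\in\mathcal N$ the map $\phi_H^1$ is a product of $N_0$ commutators in $\Ham_c(Q_1)$.
\end{lemma}

Fix $\varepsilon>0$. By Claim~\ref{micro} there is $r$ such that $\nu([a,b])\le\varepsilon$ for all $a,b\in G(\mathcal F)$ and all sparse families of scale $r$. The cubes $w+Q_{r/4}$ with $w\in\frac r4\Z^{2n}\cap Q_2$ cover $Q_1$, and the concentric cubes $w+Q_r$ form $40^{2n}$ sparse families. Pulling back by the $g_\alpha$, we get a cover of $M$ divided into $J=40^{2n}k$ families. Let $\{\chi_i\}$ be a partition of unity subordinate to this cover.

Let $H_t\in\A$ tend to $0$ in $C^\infty([0,1]\times M)$. By Hodge theory, $H_t\omega^n=d\beta_t$ with $\beta\to0$ in $C^\infty$. The forms $d(\chi_i\beta_t)$ split $H$ into terms of zero mean, one for each cube. Grouping the terms by families, we write $H=H^1+\dots+H^J$. Let $\psi^j_t$ be the flow of $H^1+\dots+H^j$, with $\psi_t^0=\Id$. Then $(\psi_t^{j-1})^{-1}\psi_t^j$ is generated by $H_t^j\circ\psi_t^{j-1}$.

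Once $H$ is small enough, each term of this Hamiltonian, read through the relevant $g_\alpha$, is supported in its cube $w+\overline{Q_{r/2}}$. It has zero mean, and after rescaling it belongs to $\mathcal N$. Hence $(\psi_1^{j-1})^{-1}\psi_1^j$ is conjugate to a product of $N_0$ commutators in some $G(\mathcal F)$, and
$$\nu(\phi_H^1)\le JN_0\varepsilon .$$
Neither $J$ nor $N_0$ depends on $\varepsilon$. By Lemma~\ref{gen}(ii), applied after subtracting mean values, $\nu$ is continuous at $\Id$. So $d$ is continuous. \qed

\section{Proof of Theorem~\ref{main}}

We first prove Claims~\ref{rough} and~\ref{sharp}. Thus $\nu$ is continuous and $\ell<\infty$. Fix a test function $A$, put $a_t=\phi_A^t$, and fix $s\in(0,1)$. Let
$$\Lambda=\{(x,y)\in Q_{10}\ ;\ y\in s\Z^n\}.$$
By an \emph{isotopy of $Q_{10}$} we mean a smooth path of symplectomorphisms which starts at $\Id$ and is supported in a compact subset of $Q_{10}$. Any such path is generated by a Hamiltonian compactly supported in $Q_{10}$. Let $P$ be the group of endpoints of those isotopies of $Q_{10}$ which preserve $\Lambda$ at all times. Let $T^t$ be the flow of a fixed Hamiltonian equal to $x_1+\dots+x_n$ on $Q_{50}$.

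\begin{lemma}[Barrier]\label{barrier}
If $c\in P$ and $b\in\Ham$ is supported in $Q_{10}$, then $\nu([c,b])\le16\,\nu(T^s)$.
\end{lemma}

Lagrangian barriers were discovered by Biran \cite{Bi}. For the effect of removing Lagrangian planes and grids see \cite{SSVZ,OS}.

In the manner of Chekanov \cite{Ch}, we pass to a quotient and set
$$\nu_P(g)=\inf_{c\in P}\nu(gc).$$
This function is symmetric, and multiplication by elements of $P$ on either side does not change it. It is subadditive, because $gg'c'c=g(g'c')g^{-1}\cdot gc$.

A cut-off rotation gives $b\in\Ham_c(Q_3)$ which acts on $Q_1$ as $z\mapsto-z$. Since $A\circ b^{-1}=-A$, we have $[a_t,b]=a_{2t}$. By Lemma~\ref{barrier},
\begin{equation}\label{eq-reduce}
\nu(a_{2t})\le2\nu_P(a_t)+16\,\nu(T^s).
\end{equation}
The last term tends to zero with $s$. Our task is therefore to bound $\nu_P(a_t)$ uniformly in $s$.

Let $V=s\Z^n\cap I_1$, and consider tuples $u=(u_v)_{v\in V}$ of functions $u_v\in C_c^\infty(I_{10})$. Operations on tuples, and statements about them, are understood componentwise. Call $u$ \emph{admissible} if $|\nabla u|<s/4$. In that case let $\Lambda(u)$ be obtained from $\Lambda$ by replacing each plane $y=v$, $v\in V$, with the graph $y=v+\nabla u_v(x)$.

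Fix a cut-off function $\chi:\R^n\to[0,1]$, equal to $1$ for $|y|\le s/4$ and supported in $|y|<s/2$. Let $\tau_u$ be the time-one map of $\sum_vu_v(x)\chi(y-v)$. Then $\tau_u(\Lambda)=\Lambda(u)$, and we define
$$q(u)=\nu_P(\tau_u).$$
Recall that the flow of a Hamiltonian $K_t$ transports the graphs $y=v+\nabla f_t(x)$ exactly when, up to a function of $t$,
\begin{equation}\label{eq-HJ}
\partial_tf_t(x)=K_t\bigl(x,v+\nabla f_t(x)\bigr).
\end{equation}

\begin{claim}\label{q}
\begin{enumerate}
\item[(i)] Let $g_t$ be an isotopy of $Q_{10}$ with $g_t(\Lambda)=\Lambda(u_t)$ for a smooth path of admissible tuples. Then $q(u_1)=\nu_P(g_1)$.
\item[(ii)] $q(-u)=q(u)$, and $q(u+u')\le q(u)+q(u')$ if all three tuples are admissible.
\item[(iii)] Let $\sigma_t=(\sigma_{v,t})$ be smooth paths of diffeomorphisms of $\R^n$ which start at the identity. If $u\circ\sigma_t$ is admissible for all $t\in[0,1]$, then $q(u\circ\sigma_1)=q(u)$.
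\end{enumerate}
\end{claim}

\begin{proof}
For (i), note that the isotopy $\tau_{u_t}^{-1}g_t$ preserves $\Lambda$. For (ii), note that $\tau_{-u}=\tau_u^{-1}$, and apply (i) to $g_t=\tau_{tu}\tau_{tu'}$.

For (iii), put $u_t=u\circ\sigma_t$. Then $\partial_tu_t=\langle\xi_t,\nabla u_t\rangle$ with $\xi_t=(D\sigma_t)^{-1}\partial_t\sigma_t$. This remains true if we cut off $\xi_t$ away from the supports of the $u_t$, so as to make it compactly supported in $I_{10}$. The Hamiltonian $\sum_v\langle\xi_{v,t}(x),y-v\rangle\chi(y-v)$ vanishes on $\Lambda$, so its flow $c_t$ lies in $P$. By (\ref{eq-HJ}), $c_t$ takes $\Lambda(u)$ to $\Lambda(u_t)$. Thus the isotopy $\tau_{u_t}^{-1}c_t\tau_u$ preserves $\Lambda$, and $\tau_{u_1}\in P\tau_uP$.
\end{proof}

Now fix a sequence $\phi=\phi_j\to\Id$ in $C^1$ with $\nu(\phi)/h(\phi)\to\ell$. We suppress the index $j$. Terms $o(\cdot)$ and $O(\cdot)$ refer to $j\to\infty$ with all other data fixed, and $j$ is always assumed large. The next claim plants a bump of height $h$ on all the planes at once, at a cost which does not depend on $s$.

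\begin{claim}\label{seed}
Given signs $\epsilon_v\in\{-1,0,1\}$, $v\in V$, there is a tuple $f$ supported in $I_1$, with $f_v=0$ whenever $\epsilon_v=0$, such that
$$\|f_v\|_{C^2}=o(1),\quad\|f_v\|_\infty\le h+o(h),\quad f_v(0)=\epsilon_vh+o(h),\quad q(f)\le2\nu(\phi).$$
\end{claim}

\begin{proof}
By compactness of $M\times M$, finitely many elements of $\Ham$ suffice to bring any pair of points into the Euclidean ball of radius $1/8$ in our chart. A cut-off translation and a cut-off unitary map then take a pair of distinct points to $(\pm Re_1,0)$, where $0<R\le1/8$. All these maps range over a $C^\infty$-bounded set, so conjugation by them preserves the estimates of Lemma~\ref{gen}(iii). We may therefore assume that $S$ attains its maximum at $(Re_1,0)$ and its minimum at $(-Re_1,0)$. Put $\lambda=\sqrt h$. Since $\|dS\|_\infty=o(\lambda)$, we have $\lambda=o(R)$.

Fix a vector field $\xi$ supported in $I_2$ whose time-one map takes $e_1$ to $-e_1$. Let $\kappa$ be the time-one map of $R\,\xi(x/R)$, so that $\kappa(Re_1)=-Re_1$. Let $\theta$ be the time-one map of the Hamiltonian
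$$-\sum_{v\in V}\epsilon_v\,\bigl\langle R\,\xi(x/R),\,y-\lambda v\bigr\rangle\;\chi\bigl(2(y-\lambda v)/\lambda\bigr).$$
Its $v$-th term is supported in $\{|x|\le1/4,\ |y-\lambda v|\le\lambda s/4\}$. Within a fixed multiple of $\lambda$ of the plane $y=\lambda v$, the map $\theta^{\pm1}$ is the cotangent lift of $\kappa^{\pm\epsilon_v}$, with this plane as zero section. Its first derivatives there are $O(1)$, and its second derivatives are $O(1/R)$.

Consider the isotopy $\psi_t=\phi_t\theta^{-1}\phi_t^{-1}\theta$. It satisfies $\nu(\psi_1)\le2\nu(\phi)$, and it is generated by
$$K_t=H_t-H_t\circ\phi_t\theta\phi_t^{-1}.$$
Since $\phi_t$ moves points by $o(\lambda)$, the function $K_t$ is supported in the interiors of the disjoint slabs
$$\Sigma_v=\{|x|\le1/2,\ |y-\lambda v|\le\lambda s/3\},$$
and it vanishes on $\Sigma_v$ if $\epsilon_v=0$.

On the plane $y=\lambda v$, the map $\psi_t$ moves points by $o(\lambda)$. Its differential there tends to the identity, by the chain rule and the relation $\lambda=o(R)$. So the image of this plane is a graph $y=\lambda v+\eta_{v,t}(x)$, with $\eta_{v,t}=o(\lambda)$ and $D\eta_{v,t}=o(1)$. By (\ref{eq-HJ}), $\eta_{v,t}$ is the gradient of
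$$\tilde f_{v,t}(x)=\int_0^tK_{t'}\bigl(x,\lambda v+\eta_{v,t'}(x)\bigr)\,dt'.$$
The integrand vanishes for $|x|\ge1/2$. Otherwise it is the difference of the values of $H_{t'}$ at two points, which lie within $O(\lambda)$ of $(x,0)$ and of $(\kappa^{\epsilon_v}(x),0)$ respectively. By Lemma~\ref{gen}(iii),
$$\tilde f_{v,1}(x)=S(x,0)-S(\kappa^{\epsilon_v}(x),0)+o(h).$$
In particular $\|\tilde f_{v,1}\|_\infty\le h+o(h)$ and $\tilde f_{v,1}(\epsilon_vRe_1)=\epsilon_vh+o(h)$.

Translate each slab $\Sigma_v$, at constant speed, by the vector $(-\epsilon_vRe_1,(1-\lambda)v)$. The slabs stay disjoint, so some $g\in\Ham$ restricts to all these translations. Then $g\psi_tg^{-1}$ is an isotopy of $Q_{10}$ taking $\Lambda$ to $\Lambda(f_t)$, where $f_{v,t}(x)=\tilde f_{v,t}(x+\epsilon_vRe_1)$. By Claim~\ref{q}(i), the tuple $f=f_1$ is as required.
\end{proof}

\begin{claim}\label{convolution}
Let $u$ be supported in $I_1$, with $|\nabla u|\le\delta$, where $0<\delta\le s/1000$. Then $q(u)\le200\,\ell\delta$.
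\end{claim}

\begin{proof}
Take $f$ from Claim~\ref{seed} with all signs equal to $1$. We treat all $v$ simultaneously and omit this index. Fix a smooth non-decreasing function $\beta$ with $\beta=0$ on $[-2,2]$ and $\beta(t)=t$ for $|t|\ge3$. For $\mu\in[0,1]$ put
$$B_\mu(x)=(1-\mu)\bigl(\beta(x_1),\dots,\beta(x_n)\bigr)+\mu x .$$
These maps have uniformly bounded derivatives, and they are diffeomorphisms for $\mu>0$. Let $N=\lceil50\delta/h\rceil$, and define
$$f^i(x)=f\bigl(B_\mu(x-5ie_1/N)\bigr),\qquad\Phi_l=f^0+\dots+f^{l-1}\qquad(0\le i<N,\ 1\le l\le N).$$
If $\mu>0$, we reach $f^i$ from $f$ by lowering $\mu$ from $1$ and then translating. Along the way supports stay in $I_9$ and gradients are $o(1)$. So $q(f^i)=q(f)$ by Claim~\ref{q}(iii).

Suppose for a moment that $\mu=0$, and put $\varphi(t)=f(\beta(t),0,\dots,0)$. On the cube $[-2,2]^n$ the function $\Phi_l$ depends on $x_1$ only. Since $\|\varphi''\|_\infty=o(1)$, Taylor's formula gives
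$$\partial_1\Phi_l=\sum_{i<l}\varphi'(x_1-5i/N)=\frac N5\bigl(\varphi(x_1)-\varphi(x_1-5l/N)\bigr)+o(1),$$
with an error of at most $\frac52\|\varphi''\|_\infty$. Here $\varphi(x_1)=f(0)=h+o(h)$, $\varphi(x_1-5)=0$, $|\varphi|\le h+o(h)$ and $Nh\to50\delta$. Hence, on $[-2,2]^n$,
\begin{equation}\label{eq-monotone}
\partial_1\Phi_N>9\delta,\qquad|\nabla\Phi_l|<21\delta\quad\text{for all }l.
\end{equation}
We now fix $\mu>0$, depending on $j$, so small that (\ref{eq-monotone}) persists.

Next we move $\Phi_N$ along the $x_1$-axis so as to add $u$ to it; a similar device is applied to a linear function in \cite{BS1}. Note that $|u|\le\delta$. So for $t\in[0,1]$ and $x\in I_1$ the equation
$$\Phi_N(X,x_2,\dots,x_n)=\Phi_N(x)+tu(x)$$
has a unique solution $X=X_t(x)\in[-2,2]$, and $X_t(x)=x_1$ outside the support of $u$. Differentiating the equation and using (\ref{eq-monotone}), we find $\partial_1X_t>0$ and $|\nabla X_t|\le5$. Thus $\sigma_t(x)=(X_t(x),x_2,\dots,x_n)$ is a path of diffeomorphisms supported in $I_1$, and $q(f^i\circ\sigma_1)=q(f)$ by Claim~\ref{q}(iii). We have the exact identity
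$$u=\sum_{i<N}(f^i\circ\sigma_1-f^i).$$
Its terms have gradient $o(1)$. Its partial sums $\Phi_l\circ\sigma_1-\Phi_l$ are supported in $I_1$ and have gradient at most $7\cdot21\delta<s/4$. By Claim~\ref{q}(ii),
$$q(u)\le2Nq(f)\le4N\nu(\phi)\longrightarrow200\,\ell\delta.\qedhere$$
\end{proof}

For small $t>0$ we have $a_t(\Lambda)=\Lambda(u_t)$, where $u_t$ is supported in $I_1$. By Hamilton's equations, (\ref{eq-HJ}) and Claim~\ref{q}(i),
\begin{equation}\label{eq-ut}
|\nabla u_t|\le t\|\nabla A\|_\infty,\qquad u_{v,t}=tA(\cdot,v)+O(t^2),\qquad q(u_t)=\nu_P(a_t).
\end{equation}

\begin{proof}[{\bf Proof of Claim~\ref{rough}:}]
Claim~\ref{convolution} and (\ref{eq-ut}) give $\nu_P(a_t)\le200\,\ell\|\nabla A\|_\infty t$ for small $t$. By subadditivity this holds for all $t>0$. Substitute it in (\ref{eq-reduce}) and let $s\to0$.
\end{proof}

\begin{proof}[{\bf Proof of Claim~\ref{sharp}:}]
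Now that errors can be absorbed, we assemble $A$ from horizontal layers. Fix an integer $N$. For $1\le i\le N$ and $v\in V$ let
$$B_v^i=\{x\ ;\ |A(x,v)|\ge i/N\},\qquad O_v^i=\{x\ ;\ |A(x,v)|>(i-1)/N\}.$$
If $B_v^i$ is not empty, it is a closed Euclidean ball about $0$, possibly a point, inside the open Euclidean ball $O_v^i\subset I_1$. Let $f^i$ be given by Claim~\ref{seed}, with $\epsilon_v=\operatorname{sign}\eta(v)$ if $B_v^i\neq\emptyset$ and $\epsilon_v=0$ otherwise.

When $B_v^i\neq\emptyset$, choose a smooth non-decreasing function $\beta\geq 0$ of the Euclidean length of $x$, independent of $j$. We require that $\beta$ vanish near $B_v^i$, and that outside $O_v^i$ it be a constant greater than $1$, so large that $\beta(x)x\notin I_1$ there. For $\mu\in(0,1)$ replace $f_v^i(x)$ with $f_v^i((\mu+\beta(x))x)$. By Claim~\ref{q}(iii), applied to the linear path from the identity to $x\mapsto(\mu+\beta(x))x$, this does not change $q(f^i)$. The new $f_v^i$ vanishes outside $O_v^i$, is bounded by $h+o(h)$, and has gradient $o(1)$. If $\mu$ is small enough, depending on $j$, it equals $\epsilon_vh+o(h)$ on $B_v^i$.

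For each $v$, the sets $O_v^i\setminus B_v^i$ are pairwise disjoint. Therefore the tuple $w=u_{Nh}-\sum_if^i$ satisfies $\|w\|_\infty\le2h+o(h)\le3h$, by (\ref{eq-ut}). Hence $q(w)\le L\rho(\tau_w)\le6Lh$. All the tuples involved have gradient $o(1)$, so
$$\nu_P(a_{Nh})\le2N\nu(\phi)+6Lh=\bigl(2\ell+6L/N+o(1)\bigr)Nh .$$
Since $Nh\to0$, subadditivity of $\nu_P$ and continuity of $\nu$ give $\nu_P(a_t)\le(2\ell+6L/N)t$ for all $t>0$. Let $N\to\infty$, substitute in (\ref{eq-reduce}), and let $s\to0$. We obtain $\nu(a_{2t})\le4\ell t$.
\end{proof}

This proves Proposition~\ref{core}. We return to an arbitrary $\nu$.

\begin{proof}[{\bf Proof of Theorem~\ref{main}:}]
Let $\nu$ be continuous. Since $\rho\le h$, the number $\ell$ is at most the lower limit in (\ref{eq-main}), for either topology. So (\ref{eq-main}) follows from Proposition~\ref{core}.

Let $\nu$ be discontinuous. Then $\nu\ge cm$ by Theorem~\ref{dichotomy}. The derivatives of $S$ of all positive orders vanish almost everywhere on the set $\{dS=0\}$ of fixed points. The Sobolev embedding $W^{2n,1}(M)\subset C^0(M)$ and the Poincar\'e inequality therefore give
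$$\rho(\phi)\le\osc S\le C\sum_{i=1}^{2n}\|\nabla^iS\|_{L_1}\le C'\,\|dS\|_{C^{2n-1}}\,m(\phi).$$
By Lemma~\ref{gen}(ii), $\nu(\phi)/\rho(\phi)\to\infty$ as $\phi\to\Id$ in $C^{2n-1}$, so (\ref{eq-main}) holds.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor}:}]
Part (i) is immediate from (\ref{eq-main}). For (ii), conjugation by the $g_\alpha$ reduces us to the cubes $w+Q_{3r}$ with $w\in Q_1$ and $r$ small. Take a test function $A\neq0$ and put $A_r(z)=r^2A((z-w)/r)$. Rescaling the identity $[a_t,b]=a_{2t}$ exhibits $\phi_{A_r}^{2t}$ as a commutator in $\Ham_c(w+Q_{3r})$. By (\ref{eq-EP}),
$$4e_d(w+Q_{3r})\ge\nu(\phi^{2t}_{A_r}).$$
Fix a small $t>0$, so that $2tA_r$ is $C^2$-small uniformly in $r$. If $\nu$ is continuous, then $\ell>0$ by Proposition~\ref{core}, and Lemma~\ref{gen}(iv) bounds the right side below by $cr^2$. Otherwise Theorem~\ref{dichotomy} bounds it below by $cr^{2n}$.
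\end{proof}

\section{Lemmas}

It remains to prove Lemmas~\ref{gen}, \ref{test}, \ref{perfect} and~\ref{barrier}.

\begin{proof}[{\bf Proof of Lemma~\ref{gen}:}]
Identify a neighborhood of the diagonal in $M\times M$ with a neighborhood of the zero section in $T^*M$. The graph of $\phi$ becomes the graph of a closed $1$-form $\alpha$. The zeros of $\alpha$ are the fixed points of $\phi$, and $\alpha$ is $C^j$-small when $\phi$ is $C^j$-close to $\Id$. The forms $t\alpha$ define a symplectic isotopy $\phi_t$ whose flux is $\pm[\alpha]$; see \cite[Chapter 10]{MS}. Since $\phi$ is Hamiltonian, $[\alpha]$ lies in the flux group, which is discrete by Ono's theorem \cite{On}. So near the identity $\alpha=dS$ with $S\in\A$.

Consider any isotopy with generating functions $S_t$. Let $\pi_t(z)$ be the second coordinate in $M\times M$ of the covector $dS_t(z)$. Then $\pi_t$ is a diffeomorphism which moves points by $O(\|dS_t\|_\infty)$. With a suitable sign convention for $S_t$, the Hamilton--Jacobi equation says that the Hamiltonian $K_t$ of the isotopy satisfies
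$$\partial_tS_t=K_t\circ\pi_t+\mathrm{const}(t).$$
For $S_t=tS$ we may thus take $H_t=S\circ\pi_t^{-1}$. This gives (i), (ii), and the bound $\|H_t-S\|_\infty=O(\|dS\|_\infty^2)$. Landau's inequality, applied along geodesics, gives
$$\|dS\|^2_\infty\le C\,\|S\|_{C^2}\osc S,$$
and (iii) follows. For the isotopy $\phi_F^t$ the same equation gives $S_1=F+\mathrm{const}+O(\|dF\|_\infty^2)$, and Landau's inequality for $F$ gives (iv).
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{test}:}]
The function $p:\A\to[0,\infty]$ is $\Ham$-invariant and absolutely homogeneous. It is subadditive, because $\nu$ is continuous and $(\phi_F^{t/N}\phi_G^{t/N})^N\to\phi_{F+G}^t$ in $C^\infty$. Any $\phi_H^1$ is a $C^\infty$-limit of products of autonomous maps, obtained by freezing $H_t$ on short time intervals. Since $\|F\|_\infty\le\osc F$ on $\A$, a bound $p\le L\|\cdot\|_\infty$ therefore implies $\nu\le L\rho$.

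Theorem 1 of \cite{BS1} states the following. For every non-zero $A\in\A$ there is $N$ such that each $F\in\A$ with $\|F\|_\infty\le1$ is a sum of $N$ functions $A\circ g$, $g\in\Ham$. Hence $p\le Np(A)\|\cdot\|_\infty$, which proves (i).

In (ii) this inequality shows that $p$ is either zero or a norm dominated by $\|\cdot\|_\infty$. Assume the latter. By \cite[Theorem 1.3]{OW}, $p$ extends to a seminorm $\bar p\le C\|\cdot\|_\infty$ on $L_\infty(M)$ which is invariant under measure preserving bijections. By its definition there, $\bar p(F)\le\liminf p(F_i)$ whenever uniformly bounded $F_i\in\A$ converge to $F$ in measure. For $0<a\le\Vol(M)$, let $p_a$ be the common value of $\bar p$ on the functions which equal $1$ and $-1$ on two sets of volume $a/2$ and vanish elsewhere.

We first show that
\begin{equation}\label{eq-pa}
p(F)\le p_a\|F\|_\infty\quad\text{if $F\in\A$ vanishes outside a set $E$ of volume $a$.}
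\end{equation}
Let $\|F\|_\infty\le1$. Then $F$ is a uniform limit of step functions of zero mean, with values $c_i\in[-1,1]$ on the parts $E_i$ of a partition of $E$. Identify each $E_i$, with its normalized measure, with $\R/\Z$. For $1\le l\le N$ let $F_l$ equal $1$ on the arc of $E_i$ of length $(1+c_i)/2$ which starts at $l/N$, equal $-1$ on the rest of $E$, and vanish outside $E$. Each $F_l$ has zero mean, so $\bar p(F_l)=p_a$. The average of the $F_l$ is within $2/N$ of the step function. This proves (\ref{eq-pa}).

Test functions converge in measure to the function which equals $\operatorname{sign}y_1$ on the product of the unit ball with $I_1$, and zero elsewhere. Hence $p_a\le L_0$ for some $a>0$, which we fix. In view of (\ref{eq-pa}), it remains to show that $p_{\Vol(M)}\le p_a$. We use a telescoping commutator in the spirit of Sikorav \cite{Si}; for a related comparison on exact manifolds see \cite{BS2}.

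By Vitali's theorem, almost all of $M$ is covered by countably many disjoint Darboux cubes. Center the coordinates of each cube, and consider the function equal to $\operatorname{sign}x_1$ on each. It is a limit in measure of functions $F\in\A$ of the following kind. We have $|F|\le1$, and $F$ is supported in finitely many of the cubes. In each of these, $F$ equals $1$ on a box $(t_0,t_1)\times W$ and $-1$ on its mirror image $(-t_1,-t_0)\times W$, both relatively compact in the cube. The total volume of the boxes exceeds $\Vol(M)-a/2$. It suffices to prove that $p(F)\le p_a$ for such $F$.

In each of these cubes take, for small $r$, a bump function $\chi_0$ with values in $[0,1]$, supported in $(0,r)\times W$ and equal to $1$ on most of this set. Let $\chi_i$ be its translate by $ir$ along the $x_1$-axis. Put $\epsilon_i=\pm1$ if $(ir,ir+r)\times W$ lies in the box where $F=\pm1$, and $\epsilon_i=0$ otherwise. By symmetry $\sum\epsilon_i=0$. Summing over all the cubes, let
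$$G=\sum_i\epsilon_i\chi_i,\qquad G'=\sum_i\Bigl(\sum_{l\le i}\epsilon_l\Bigr)\chi_i .$$
Then $G=G'-G'\circ\theta_r^{-1}$, where $\theta_r$ is a fixed Hamiltonian flow which translates a neighborhood of each $[-t_1,t_1]\times\overline W$ along the $x_1$-axis. The $\chi_i$ have disjoint supports, so $\phi_G^t=[\phi^t_{G'},\theta_r]$.

Now $F$ is locally constant near the support of $G$, so $F$ and $G$ Poisson commute. Moreover $|F-G|\le1$, and we can arrange that $F-G$ vanishes outside a set of volume $a$. By (\ref{eq-pa}),
$$\nu(\phi_F^t)\le\nu(\phi^t_{F-G})+\nu(\phi_G^t)\le tp_a+2\nu(\theta_r).$$
Letting $r\to0$ we get $p(F)\le p_a$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{perfect}:}]
The space $\mathcal H$ is a Polish group under the operation $H_t+K_t\circ(\phi_H^t)^{-1}$, which corresponds to composition of flows. Let $E_N$ be the set of $H\in\mathcal H$ for which $\phi_H^1$ is a product of $N$ commutators of time-one maps of Hamiltonians supported in $\overline{Q_{3/4}}$. It is a projection of a closed subset of a Polish space, so it is analytic and has the Baire property.

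By Banyaga's theorem \cite{B}, the kernel of the Calabi homomorphism on $\Ham_c(Q_{3/4})$ is perfect. Hence the sets $E_N$ cover $\mathcal H$, and one of them is not meager. By Pettis' theorem \cite[Theorem 9.9]{Ke}, the set $E_NE_N^{-1}\subset E_{2N}$ is then a neighborhood of $0$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{barrier}:}]
Suppose first that $g\in\Ham$ has compact support $K\subset Q_{10}\setminus\Lambda$. There is $\delta>0$ such that each point of $K$ has a coordinate $y_i$ at distance more than $\delta$ from $s\Z$. Choose a smooth function $w:\R\to[-10,10]$ with $w(t+s)=-w(t)$ and with $|w|=10$ outside the $\delta$-neighborhood of $s\Z$. Put $W(y)=(w(y_1),\dots,w(y_n))$. Let $\beta$ be the time-one map of a Hamiltonian equal to $-\sum_i\int_0^{y_i}w$ on $Q_{50}$.

In the region that concerns us, $\beta$ is the shear $(x,y)\mapsto(x+W(y),y)$, and $T^s$ adds $s$ to every $y_i$. So $\theta=[\beta,T^s]$ acts on $Q_{10}$ by
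$$(x,y)\mapsto(x+2W(y),y).$$
It moves $K$ out of $Q_{10}$, and $\nu(\theta)\le2\nu(T^s)$. By (\ref{eq-EP}), $\nu([g,b])\le8\nu(T^s)$. After shifting $w$, the same bound holds if $K\subset Q_{10}$ avoids the planes $y\in s\Z^n+(s/2,\dots,s/2)$ instead.

Now let $c\in P$. Take an isotopy of $Q_{10}$ to $c$ which preserves $\Lambda$. Multiply its Hamiltonian by a function of $y$ which equals $1$ near $s\Z^n$ and vanishes at distance more than $s/4$ from $s\Z^n$. The resulting time-one map $c_1$ agrees with $c$ near $\Lambda$, and its support avoids the shifted planes. So the bound above applies both to $c_1$ and to $c_1^{-1}c$, and we add the two estimates.
\end{proof}

\section{Further Information Concerning Sharpness}\label{sec-sharp}

A small ball of radius $r$ can be displaced by a map with $\rho=O(r^2)$ and $m=O(r^{2n})$. So neither exponent in Corollary~\ref{cor}(ii) can be lowered. For Theorem~\ref{main} we have the following, where $C^\alpha$ denotes the H\"older topology.

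\begin{proposition}
\begin{enumerate}
\item[(i)] Let $n\ge2$ and $\alpha<2n-1$. Then $\liminf m(\phi)/\rho(\phi)=0$ as $\phi\to\Id$ in $C^\alpha$.
\item[(ii)] Let $\pi_2(M)=0$ and $\alpha<1$. Then the spectral norm $\gamma$, which is continuous and non-degenerate, has $\liminf\gamma(\phi)/\rho(\phi)=0$ as $\phi\to\Id$ in $C^\alpha$.
\item[(iii)] Let $\pi_2(M)=0$. Then equality holds in (\ref{eq-main}) for the metric $\rho_\infty$ generated by $\|\cdot\|_\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Choose $\beta$ with $\max(2,\alpha+1)<\beta<2n$ and a test function $A\neq0$. Let $\phi_r$ be the time-one map of $r^\beta A(z/r)$, so that $\phi_r(z)=r\,\phi_A^{r^{\beta-2}}(z/r)$. Then $\phi_r\to\Id$ in $C^\alpha$ and $m(\phi_r)=O(r^{2n})$. Proposition~\ref{core}, applied to $\nu=\rho$, shows that $\rho\ge h/3$ near $\Id$. So $\rho(\phi_r)\ge cr^\beta$ by Lemma~\ref{gen}(iv).

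For (ii) and (iii) we use the spectral invariant $\sigma(H)$ of \cite{Sch}, normalized so that $\sigma(F)=\max F$ for $C^2$-small autonomous $F$. It has the following properties \cite{Sch,U}. It lies between $\int_0^1\min H_t\,dt$ and $\int_0^1\max H_t\,dt$, and $\sigma(H+a)=\sigma(H)+a$ for constants $a$. If $\theta$ displaces the support of $H$, then $\sigma(H)\le2\rho(\theta)$. For $H$ of zero mean it depends only on $\phi=\phi_H^1$, and is denoted $\sigma(\phi)$. Finally, $\gamma(\phi)=\sigma(\phi)+\sigma(\phi^{-1})$ is a conjugation-invariant norm. In particular $|\sigma|\le\rho_\infty\le\rho$ and $\gamma\le\rho$.

(ii) We follow an idea of Ostrover \cite{Os}. Fix a non-zero $\chi_0\ge0$ supported in $Q_1$, put $K=\log\log(1/r)$, and let $\phi_r$ be the time-one map of
$$F_r(z)=Kr^2\sum_{w\in10r\Z^{2n}\cap Q_1}\chi_0\bigl((z-w)/r\bigr).$$
This map moves points by $O(r)$ and has Lipschitz constant $e^{O(K)}$, so $\phi_r\to\Id$ in $C^\alpha$. The support of $F_r$ is displaced by the time-one map of a cut-off of $r^2W(x_1/r)$, where $W$ is $10$-periodic and $W'=3$ on $[-1,1]$. Hence $\sigma(\pm F_r)\le Cr^2$, and $\gamma(\phi_r)\le2Cr^2$. The mean of $F_r$ is at least $cKr^2$, so
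$$\rho(\phi_r)\ge-\sigma(\phi_r)\ge(cK-C)r^2 .$$

(iii) For $F\in\A$ and small $t>0$, the properties of $\sigma$ give $\rho(\phi_F^t)=t\osc F$ and $\rho_\infty(\phi_F^t)=t\|F\|_\infty$. The ratio $\|F\|_\infty/\osc F$ takes the value $1/2$ and values arbitrarily close to $1$. Since $\rho/2\le\rho_\infty\le\rho$, both sides of (\ref{eq-main}) equal $1$.
\end{proof}

Two limitations should be noted. The optimality of the constant $2$, and of the exponent $1$ for continuous $d$, is shown only when $\pi_2(M)=0$, for instance on tori. Also, Corollary~\ref{cor}(ii) covers Riemannian balls and their Hamiltonian images. We have not proved that a non-zero continuous $d$ bounds the capacity of \emph{every} symplectically embedded ball by a multiple of its displacement energy, as $\rho$ does by \cite{LM}.

\begin{thebibliography}{99}
\bibitem{B} A. Banyaga, Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique, Comment. Math. Helv. 53 (1978).
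\bibitem{BP} M. Bialy and L. Polterovich, Geodesics of Hofer's metric on the group of Hamiltonian diffeomorphisms, Duke Math. J. 76 (1994).
\bibitem{Bi} P. Biran, Lagrangian barriers and symplectic embeddings, Geom. Funct. Anal. 11 (2001).
\bibitem{BO} L. Buhovsky and Y. Ostrover, On the uniqueness of Hofer's geometry, Geom. Funct. Anal. 21 (2011).
\bibitem{BS1} L. Buhovsky and M. Stoki\'c, Flexibility of the adjoint action of the group of Hamiltonian diffeomorphisms, arXiv:2303.04106.
\bibitem{BS2} L. Buhovsky and M. Stoki\'c, Flexibility of the Hamiltonian adjoint action and classification of bi-invariant metrics, arXiv:2510.26590.
\bibitem{BIP} D. Burago, S. Ivanov and L. Polterovich, Conjugation-invariant norms on groups of geometric origin, arXiv:0710.1412.
\bibitem{Ch} Yu. Chekanov, Invariant Finsler metrics on the space of Lagrangian embeddings, Math. Z. 234 (2000).
\bibitem{Ed} O. Edtmair, Smooth perfectness of Hamiltonian diffeomorphism groups, arXiv:2509.16327.
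\bibitem{EP} Y. Eliashberg and L. Polterovich, Bi-invariant metrics on the group of Hamiltonian diffeomorphisms, Internat. J. Math. 4 (1993).
\bibitem{H} H. Hofer, On the topological properties of symplectic maps, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).
\bibitem{Ke} A. Kechris, Classical Descriptive Set Theory, Springer, 1995.
\bibitem{LM} F. Lalonde and D. McDuff, The geometry of symplectic energy, Ann. of Math. 141 (1995).
\bibitem{Le} L. Lempert, On the adjoint action of the group of symplectic diffeomorphisms, arXiv:2009.06729.
\bibitem{Mc} D. McDuff, Geometric variants of the Hofer norm, J. Symplectic Geom. 1 (2002).
\bibitem{MS} D. McDuff and D. Salamon, Introduction to Symplectic Topology, Oxford University Press.
\bibitem{On} K. Ono, Floer--Novikov cohomology and the flux conjecture, Geom. Funct. Anal. 16 (2006).
\bibitem{OS} E. Opshtein and F. Schlenk, Liouville polarizations and the rigidity of their Lagrangian skeleta in dimension 4, arXiv:2407.09408.
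\bibitem{Os} Y. Ostrover, A comparison of Hofer's metrics on Hamiltonian diffeomorphisms and Lagrangian submanifolds, Commun. Contemp. Math. 5 (2003).
\bibitem{OW} Y. Ostrover and R. Wagner, On the extremality of Hofer's metric on the group of Hamiltonian diffeomorphisms, Int. Math. Res. Not. (2005), arXiv:math/0501143.
\bibitem{SSVZ} K. Sackel, A. Song, U. Varolgunes and J. Zhu, On certain quantifications of Gromov's non-squeezing theorem, Geom. Topol. 28 (2024).
\bibitem{Sch} M. Schwarz, On the action spectrum for closed symplectically aspherical manifolds, Pacific J. Math. 193 (2000).
\bibitem{Si} J.-C. Sikorav, Syst\`emes hamiltoniens et topologie symplectique, Pisa, 1990.
\bibitem{U} M. Usher, The sharp energy-capacity inequality, Commun. Contemp. Math. 12 (2010).
\bibitem{V} C. Viterbo, Symplectic topology as the geometry of generating functions, Math. Ann. 292 (1992).
\end{thebibliography}

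\end{document}
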